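\documentclass[a4paper,11pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Eu}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\Omega}
\newcommand{\x}{\underline x}
\newcommand{\DD}{\underline{D}}
\newcommand{\SA}{\underline S_A}
\newcommand{\wSA}{\widetilde{\underline S}_A}
\newcommand{\dM}{\overline\partial_{M}}
\newcommand{\kk}{\mathbf{k}}

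\begin{document}

\title[A short proof of the general Fueter Theorem]{A short proof of the general Fueter Theorem\\ for Dunkl-regular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Perotti's theorem on the Laplacian of a Dunkl-regular function over a real alternative *-algebra, and of the general Fueter Theorem. We show that both come from a computation in one real variable: differentiation with respect to $x_i^2$ raises the $i$-th Dunkl multiplicity by one. This yields a Fueter Theorem, with a closed formula, for all real analytic Dunkl monogenic functions with non-positive integer multiplicities. Axial symmetries serve only to move multiplicity from one coordinate to another and to obtain analyticity.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to reduce the general Fueter Theorem of \cite{Trees} to the Leibniz rule in one variable. Fueter \cite{Fueter} used the Laplacian of $\rr^4$ to turn holomorphic functions into regular functions of a quaternion. With a power of the Laplacian, his construction was carried over to Clifford algebras \cite{Sce,Qian}, to octonions \cite{DentoniSce}, to hypercomplex subspaces of alternative *-algebras \cite{CR} and to generalized partial-slice monogenic functions \cite{XS,HSX}. A variant for $T$-regular functions is given in \cite{GS}.

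Binosi and Perotti \cite{BP} described these function theories by means of Dunkl operators \cite{Dunkl}. Given a hypercomplex subspace $M$ of dimension $n+1$ and a partition $\PP=\{A_1,\ldots,A_\ell\}$ of $\{1,\ldots,n\}$, they defined a space $\F_\PP(\OO)$ of \emph{Dunkl-regular functions}, of \emph{weight} $\kappa=(\ell-n)/2$. Perotti then proved the following result \cite[\S4]{Trees}. The terminology is recalled in Section \ref{sec:pre}.

\begin{theorem*}[Perotti]
Let $\OO\subseteq M$ be open and $\PP$-circular, and let $f\in\F_\PP(\OO)$.
\begin{itemize}
\item[(i)] If no $A_j$ has exactly two elements, then $\Delta_Mf$ is $\PP$-slice and
\[
\Delta_Mf=\sum_{j\,:\,|A_j|>2}g_j,\qquad g_j\in\F_{\PP_j}(\OO),
\]
where $\PP_j$ is any partition obtained from $\PP$ by splitting two singletons off $A_j$. The functions $g_j$ have weight $\kappa+1$.
\item[(ii)] \emph{(General Fueter Theorem)} If every $|A_j|$ is odd, then $\Delta_M^{|\kappa|}f$ is $\PP$-slice and monogenic.
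\end{itemize}
\end{theorem*}

Our proof runs as follows. Write a function as $F+x_iG$, where $F$ and $G$ depend on $x_i$ through $t=x_i^2$, and let $R_i$ differentiate $F$ and $G$ in $t$. The Dunkl operator $T_i(k)$ with multiplicity $k$ then satisfies
\begin{equation}\label{eq:key}
R_i\,T_i(k)=T_i(k+1)\,R_i,\qquad T_i(k)^2=\partial_{x_i}^2+4kR_i .
\end{equation}
Hence the Laplacian of \emph{any} real analytic Dunkl monogenic function $f$ is a linear combination of the functions $R_if$, and each of these is Dunkl monogenic with one multiplicity raised by one. On a $\PP$-slice function, the Dunkl-Cauchy-Riemann operator depends only on the sums of the multiplicities over the sets $A_j$. These two facts give (i) and (ii).

The operator $-4R_i$ is the operator $\delta_2^i$ of \cite[\S3.3]{Trees}. The second identity in \eqref{eq:key} is the standard formula for the Dunkl Laplacian, also used there, and the commutator identity proved there for $\delta_2^i$ is the case $k=-1$ of the first. The simplification comes from working in the variable $t$ and allowing arbitrary multiplicities. In \cite{Trees} the multiplicities are kept admissible, so the intertwining relation is obtained only on slice functions, by regrouping terms from three coordinates. That proof also needs the polar form of the derivatives of a slice function, commutation relations with the three operators defining sliceness, and results of \cite{BP} on changes of partition and of multiplicities. Here the intertwining relation involves no symmetry, and sliceness is preserved by inspection. We also obtain a Fueter Theorem without symmetry (Corollary \ref{cor:free}) and a closed formula for $\Delta_M^{|\kappa|}f$ (Corollary \ref{cor:GFT}).

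Radial differentiation has been part of the subject since Sce \cite{Sce}. The squared radius is used as a variable in \cite{Harm,CR,XS}, and a biaxial formula similar to that of Corollary \ref{cor:GFT} appears in \cite{PSS}. The first identity in \eqref{eq:key} is an elementary rank-one relation of the kind satisfied by nonsymmetric shift operators (see \cite[\S6.4]{OTL} for the trigonometric setting), and we claim no novelty for it.

The note is organized as follows. Section \ref{sec:pre} contains the definitions. Section \ref{sec:slice} translates them into a convenient form and shows that Dunkl-regular functions, which by definition are only of class $C^1$, are real analytic. That material is essentially known, but we prove it, so that the only external result we use is Weyl's lemma: a continuous function that is harmonic in the sense of distributions is real analytic. Section \ref{sec:GFT} contains the proof of the theorem.

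\section{Preliminaries}\label{sec:pre}

\subsection{Dunkl-Cauchy-Riemann operators}

Let $\Aa$ be a finite-dimensional real alternative *-algebra with unity, and let $M$ be a hypercomplex subspace of $\Aa$ with hypercomplex basis $(1,v_1,\ldots,v_n)$ and coordinates $x_0,\ldots,x_n$ (see \cite[\S2]{BP}). All we need about this setting is that
\begin{equation}\label{eq:clifford}
v_i(v_ia)=-a,\qquad v_i(v_ja)=-v_j(v_ia)\qquad(a\in\Aa,\ i\ne j).
\end{equation}
Elements of $M$ act on $\Aa$-valued functions by left multiplication, and \emph{juxtaposition always means composition of operators}. For instance, $v_iv_jf$ stands for $v_i(v_jf)$. With this convention non-associativity plays no role.

Put $[n]=\{1,\ldots,n\}$. Let $r_i$ be the reflection $x_i\mapsto-x_i$, and let $\OO\subseteq M$ be open and $\zz_2^n$-invariant, i.e., invariant under $r_1,\ldots,r_n$. For $k\in\rr$ and $\kk=(k_1,\ldots,k_n)\in\rr^n$, set
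\[
\delta_i=\frac{1-r_i}{x_i},\qquad T_i(k)=\partial_{x_i}+k\delta_i,\qquad D_\kk=\partial_{x_0}+\sum_{i=1}^nv_iT_i(k_i).
\]
If $f\in C^1(\OO,\Aa)$, then $\delta_if$ is continuous on $\OO$, with value $2\partial_{x_i}f$ on $\{x_i=0\}$. Functions in $\ker D_\kk$ are called \emph{Dunkl monogenic}, and those in the kernel of $\dM=D_{\mathbf 0}$ are called \emph{monogenic}. The Laplacian of $M$ is $\Delta_M=\sum_{i=0}^n\partial_{x_i}^2$. The operators $T_i(k_i)$ have real coefficients and act on different variables, so they commute. By \eqref{eq:clifford},
\begin{equation}\label{eq:factor}
\Big(\partial_{x_0}-\sum_{i=1}^nv_iT_i(k_i)\Big)D_\kk=\partial_{x_0}^2+\sum_{i=1}^nT_i(k_i)^2 .
\end{equation}

Fix $i\in[n]$ and let $y$ denote the coordinates other than $x_i$. A real analytic function $f$ on an $r_i$-invariant open set can be written uniquely as
\begin{equation}\label{eq:FG}
f=F(t,y)+x_i\,G(t,y),\qquad t=x_i^2,
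\end{equation}
with $F,G$ real analytic up to and including $t=0$. For $t>0$, take the even and odd parts of $f$. Near $t=0$, separate the even and odd powers of $x_i$ in its Taylor series.

\subsection{Dunkl-regular function spaces}

For $\emptyset\ne A\subseteq[n]$, let
\[
\x_A=\sum_{i\in A}x_iv_i,\quad r_A=\prod_{i\in A}r_i,\quad \Eu_A=\sum_{i\in A}x_i\partial_{x_i},\quad \DD_A=\sum_{i\in A}v_iT_i(k_i).
\]
By \eqref{eq:clifford}, $\x_A^2=-\|\x_A\|^2$. A set is \emph{$A$-circular}, and a function is \emph{$A$-radial}, if it is invariant under all orthogonal transformations of the variables $x_i$, $i\in A$. The multiplicities $\kk$ are \emph{admissible on $A$} if the $k_i$ with $i\in A$ are non-positive, at most one of them is zero, and their sum is $(1-|A|)/2$. For such $\kk$, put
\[
\SA=\tfrac12\big([\x_A,\DD_A]-1\big),\qquad \wSA=\sum_{i\in A}k_i(1-r_i),\qquad \SA'=\tfrac12\wSA(1+r_A),
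\]
and $\mathscr S_A=(\SA,\ \SA',\ \SA'\x_A)$.

\begin{definition}[\cite{BP,Trees}]\label{def:FP}
Let $\PP=\{A_1,\ldots,A_\ell\}$ be a partition of $[n]$ and let $\kk$ be admissible on each $A_j$. Let $\OO\subseteq M$ be open and \emph{$\PP$-circular}, i.e., $A_j$-circular for each $j$. A function $f\in C^1(\OO,\Aa)$ is \emph{$\PP$-slice} if $\mathscr S_{A_j}f=0$ for each $j$. The space $\F_\PP(\OO)$ of \emph{$\PP$-Dunkl-regular functions} consists of the $\PP$-slice functions in $\ker D_\kk$. Their \emph{weight} is $\kappa=\sum_ik_i=(\ell-n)/2$.
\end{definition}

\section{$\PP$-slice functions}\label{sec:slice}

We say that a function $f$ on an $A$-circular open set is \emph{$A$-slice} if
\begin{equation}\label{eq:ab}
f=a+\x_Ab\quad\text{on }\{\x_A\ne0\},\qquad\text{with $a$ and $b$ $A$-radial.}
\end{equation}
In that case $f$ is also $B$-slice for every non-empty $B\subseteq A$, because $f=(a+\x_{A\setminus B}\,b)+\x_Bb$.

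The next statement is essentially \cite[Proposition 46]{BP}. In our proof a maximum principle takes the place of the Perron-Frobenius Theorem.

\begin{proposition}\label{pro:slice}
Let $\OO$ be $A$-circular, $\kk$ admissible on $A$ and $f\in C^1(\OO,\Aa)$. Then $\mathscr S_Af=0$ if and only if $f$ is $A$-slice.
\end{proposition}

\begin{proof}
The functions $h_1=\frac12(1+r_A)f$ and $h_2=\frac12(1+r_A)\x_Af$ are $r_A$-invariant, and $\x_Af=\x_Ah_1+h_2$. Thus $f$ is $A$-slice exactly when both are $A$-radial, and then $a=h_1$ and $b=-h_2/\|\x_A\|^2$. The operator $\SA$ commutes with $r_A$. It anticommutes with $\x_A$, since $[\x_A^2,\DD_A]=2\x_A$. So $\mathscr S_Af=0$ exactly when $\SA$ and $\wSA$ annihilate both $h_1$ and $h_2$. It therefore suffices to show that an $r_A$-invariant $C^1$ function $h$ is $A$-radial if and only if $\wSA h=\SA h=0$.

Suppose that $\wSA h=0$. Take an orbit of the group generated by the $r_i$, $i\in A$, and a real component $u$ of $h$. At a point $x$ where $u$ is maximal on the orbit, the terms $k_i(u(x)-u(r_ix))$ are non-positive with sum zero, so they all vanish. The set of such points is thus invariant under $r_A$ and under each $r_i$ with $k_i\ne0$. These generate the group, so $u$ is constant on the orbit. Hence $\wSA h=0$ implies that $h$ is even in each $x_i$, $i\in A$. The converse is clear.

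Now let $h$ be even in each of these variables. From $x_iT_i(k_i)+T_i(k_i)x_i=2x_i\partial_{x_i}+1+2k_i$ we get $\x_A\DD_A+\DD_A\x_A=-2\Eu_A-1$. Therefore $\SA=\x_A\DD_A+\Eu_A$, and
\[
\SA h=\sum_{i,j\in A,\ i<j}v_iv_j\,(x_i\partial_{x_j}-x_j\partial_{x_i})h .
\]
The term with indices $i,j$ is odd in $x_i$ and in $x_j$, and even in the other variables of $A$. So the sum vanishes if and only if every $(x_i\partial_{x_j}-x_j\partial_{x_i})h$ does. This means that $h$ is $A$-radial, since spheres are connected for $|A|\ge2$, while for $|A|=1$ radial means even.
\end{proof}

From now on, $\PP=\{A_1,\ldots,A_\ell\}$ and $\OO$ is open and $\PP$-circular.

\begin{proposition}\label{pro:sums}
If $f$ is $\PP$-slice, then $D_\kk f$ depends on $\kk\in\rr^n$ only through the sums $\sum_{i\in A_j}k_i$, $j=1,\ldots,\ell$. In particular, Definition \ref{def:FP} is independent of $\kk$, and a function $f\in\F_\PP(\OO)$ satisfies $D_\kk f=0$ whenever these sums are $(1-|A_j|)/2$, whether or not $\kk$ is admissible.
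\end{proposition}

\begin{proof}
Let $A\in\PP$. By \eqref{eq:ab}, $v_i\delta_if=-2b$ on $\{\x_A\ne0\}$ for every $i\in A$. By continuity, $v_i\delta_if$ is independent of $i\in A$ on all of $\OO$. Finally, $D_\kk f=\dM f+\sum_ik_iv_i\delta_if$.
\end{proof}

For generalized partial-slice functions and for $T$-regular functions, the following regularity property can be found in \cite{XS,GS}.

\begin{proposition}\label{pro:analytic}
Every $f\in\F_\PP(\OO)$ is real analytic on $\OO$.
\end{proposition}

\begin{proof}
Choose $\alpha_j\in A_j$ for each $j$. Take $k_{\alpha_j}=0$, and $k_i=-1/2$ for all other $i$. Since $T_i(-1/2)f$ vanishes on $\{x_i=0\}$, the equation $D_\kk f=0$ restricts on $V_0=\langle1,v_{\alpha_1},\ldots,v_{\alpha_\ell}\rangle$ to $(\partial_{x_0}+\sum_jv_{\alpha_j}\partial_{x_{\alpha_j}})f=0$. Applying the conjugate operator, we see that $f|_{\OO\cap V_0}$ is harmonic in the sense of distributions, hence analytic.

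Let $V_j=V_{j-1}+\langle v_i:i\in A_j\rangle$, and suppose that $f|_{\OO\cap V_{j-1}}$ is analytic. Decompose it as in \eqref{eq:FG} with respect to $x_{\alpha_j}$. Comparison with \eqref{eq:ab} gives $F=a$ and $G=v_{\alpha_j}b$. Therefore
\[
f=F\big(\|\x_{A_j}\|^2,y\big)-\x_{A_j}v_{\alpha_j}G\big(\|\x_{A_j}\|^2,y\big)\quad\text{on }\OO\cap V_j,
\]
and the right-hand side is analytic. Since $V_\ell=M$, the claim follows by induction.
\end{proof}

\section{General Fueter Theorem and Fueter trees}\label{sec:GFT}

\subsection{Raising the multiplicities}

For a real analytic function $f=F+x_iG$ as in \eqref{eq:FG}, define
\[
R_if=F_t+x_iG_t ,
\]
where the subscript $t$ denotes differentiation. This is again a real analytic function. Where $x_i\ne0$ we have $4R_i=x_i^{-1}(2\partial_{x_i}-\delta_i)$. So $R_i$ commutes with the $v_j$ and with operators acting on the other variables. Let $\epsilon_1,\ldots,\epsilon_n$ be the standard basis of $\rr^n$.

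\begin{proposition}\label{pro:shift}
Let $\kk\in\rr^n$ be arbitrary. If $f$ is real analytic on a $\zz_2^n$-invariant open set and $D_\kk f=0$, then
\[
D_{\kk+\epsilon_i}R_if=0\quad(i=1,\ldots,n)\qquad\text{and}\qquad\Delta_Mf=-4\sum_{i=1}^nk_iR_if .
\]
\end{proposition}

\begin{proof}
The operator $T_i(k)$ acts on the pair $(F,G)$ of \eqref{eq:FG} by
\[
(F,G)\longmapsto\big((1+2k)G+2tG_t,\ 2F_t\big).
\]
Differentiating the image in $t$ replaces $(F,G)$ by $(F_t,G_t)$ and $1+2k$ by $3+2k$. Applying the map twice gives $\big(4tF_{tt}+(2+4k)F_t,\ 4tG_{tt}+(6+4k)G_t\big)$, which for $k=0$ represents $\partial_{x_i}^2f$. This proves both identities \eqref{eq:key}. The first gives $D_{\kk+\epsilon_i}R_if=R_iD_\kk f=0$. The second, inserted in \eqref{eq:factor}, gives $0=\Delta_Mf+4\sum_ik_iR_if$.
\end{proof}

\begin{corollary}[Fueter Theorem without symmetry]\label{cor:free}
Let $\nu\in\nn^n$ and $N=\nu_1+\cdots+\nu_n$. If $f$ is real analytic on a $\zz_2^n$-invariant open set and $D_{-\nu}f=0$, then $\Delta_M^Nf$ is monogenic and
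\[
\Delta_M^Nf=4^NN!\,R_1^{\nu_1}\cdots R_n^{\nu_n}f .
\]
\end{corollary}

\begin{proof}
The case $N=0$ is trivial. For $N>0$ we have $\Delta_Mf=4\sum_i\nu_iR_if$. When $\nu_i>0$, the induction hypothesis applies to $R_if$ and $\nu-\epsilon_i$. It shows that $\Delta_M^{N-1}R_if$ is monogenic and equals $4^{N-1}(N-1)!\,R_1^{\nu_1}\cdots R_n^{\nu_n}f$. Multiply by $4\nu_i$ and sum over $i$.
\end{proof}

\begin{proposition}\label{pro:Rslice}
Let $f$ be real analytic and $\PP$-slice, and let $i\in A\in\PP$. Then $R_if$ is $\PP$-slice and does not depend on the choice of $i\in A$.
\end{proposition}

\begin{proof}
Regard $a$ and $b$ in \eqref{eq:ab} as functions of $\tau=\|\x_A\|^2$ and of the variables outside $A$. The decomposition \eqref{eq:FG} of $f$ is $(a+\x_{A\setminus\{i\}}b)+x_i(v_ib)$, and $\tau=t+\|\x_{A\setminus\{i\}}\|^2$. Hence
\begin{equation}\label{eq:Rab}
R_if=a_\tau+\x_Ab_\tau\quad\text{on }\{\x_A\ne0\}.
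\end{equation}
So $R_if$ is $A$-slice and, by continuity, independent of $i\in A$. For any other $B\in\PP$, the operator $R_i$ commutes with $\x_B$ and preserves $B$-radial functions, so it preserves $B$-sliceness.
\end{proof}

\subsection{The Laplacian of a Dunkl-regular function}

We can now prove the theorem of the Introduction in a more explicit form. Its part (i) is the case of Theorem \ref{teo:main} in which no $|A_j|$ equals $2$, since $g_j=0$ when $|A_j|=1$. Its part (ii) is contained in Corollary \ref{cor:GFT}.

\begin{theorem}\label{teo:main}
Let $\OO\subseteq M$ be open and $\PP$-circular, and let $f\in\F_\PP(\OO)$ have weight $\kappa$. Choose $\alpha_j\in A_j$ and set $g_j=2(|A_j|-1)R_{\alpha_j}f$ for $j=1,\ldots,\ell$. Then the $g_j$ are real analytic $\PP$-slice functions on $\OO$, independent of the choice of the $\alpha_j$, and
\[
\Delta_Mf=g_1+\cdots+g_\ell .
\]
If $|A_j|>2$ and $\PP_j$ is any partition obtained from $\PP$ by splitting two singletons off $A_j$, then $g_j\in\F_{\PP_j}(\OO)$, with weight $\kappa+1$.
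\end{theorem}

\begin{corollary}[General Fueter Theorem]\label{cor:GFT}
Suppose in addition that $|A_j|=2m_j+1$ is odd for every $j$, and let $N=\sum_jm_j=|\kappa|$. Then
\[
\Delta_M^Nf=4^NN!\,R_{\alpha_1}^{m_1}\cdots R_{\alpha_\ell}^{m_\ell}f
\]
is a $\PP$-slice monogenic function on $\OO$. In particular, $\Delta_M^{N+1}f=0$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{teo:main} and Corollary \ref{cor:GFT}]
By Proposition \ref{pro:analytic}, $f$ is real analytic. By Proposition \ref{pro:sums}, we may put all the multiplicity of $A_j$ on the single coordinate $\alpha_j$:
\[
D_\kk f=0\qquad\text{for}\qquad\kk=\sum_{j=1}^\ell\frac{1-|A_j|}2\,\epsilon_{\alpha_j}.
\]
Proposition \ref{pro:shift} gives $\Delta_Mf=\sum_jg_j$ and $D_{\kk+\epsilon_{\alpha_j}}g_j=0$. By Proposition \ref{pro:Rslice}, $g_j$ is independent of $\alpha_j$ and $\PP$-slice. It is then $\PP_j$-slice, because $\PP_j$ refines $\PP$. Let $\kk'$ be admissible on each set of $\PP_j$. Its sum over $A_j$ is $0+0+(3-|A_j|)/2$, so $\kk'$ and $\kk+\epsilon_{\alpha_j}$ have the same sums over all the sets of $\PP$. By Proposition \ref{pro:sums}, $D_{\kk'}g_j=0$. Thus $g_j\in\F_{\PP_j}(\OO)$, with weight $\sum_ik_i'=\kappa+1$.

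If every $|A_j|$ is odd, then $-\kk\in\nn^n$, and Corollary \ref{cor:free} gives the formula for $\Delta_M^Nf$ and its monogenicity. This function is $\PP$-slice by Proposition \ref{pro:Rslice}, and harmonic by \eqref{eq:factor} with zero multiplicities.
\end{proof}

\begin{remark}
When every $|A_j|$ is odd, the iteration of the maps $f\mapsto g_j$ forms the \emph{Fueter tree} of \cite{Trees}. A path from the root to a leaf shrinks $A_j$ exactly $m_j$ times, and these steps act as $4m_jR_{\alpha_j},\,4(m_j-1)R_{\alpha_j},\ldots,4R_{\alpha_j}$. Hence all the leaves carry the same function, namely $\prod_j\big(4^{m_j}m_j!\,R_{\alpha_j}^{m_j}\big)f$.
\end{remark}

\subsection{Examples}

\begin{example}
Let $\PP=\{[n]\}$ and $\x=\x_{[n]}$, so that $\F_\PP(\OO)$ is the space of slice-regular functions \cite{BP}. For $f=a+\x\,b$, Theorem \ref{teo:main} and \eqref{eq:Rab} give $\Delta_Mf=2(n-1)(a_\tau+\x\,b_\tau)$. For instance, on the octonions $x^3=(x_0^3-3x_0\tau)+\x\,(3x_0^2-\tau)$, whence $\Delta_M(x^3)=-12(3x_0+\x)$, in agreement with \cite[\S4]{Trees}.
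\end{example}

\begin{example}
For general multiplicities, analyticity does not follow from the equation $D_\kk f=0$. The function $f=x_1|x_1|$ is of class $C^1$ and satisfies $D_{-\epsilon_1}f=0$, but it is not of class $C^2$. So some regularity hypothesis is needed in Corollary \ref{cor:free}, whereas for Dunkl-regular functions it is supplied by Proposition \ref{pro:analytic}.
\end{example}

\end{document}
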